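\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{On the range of validity of the wormhole conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14E30, 14J29, 14J17}
\keywords{KSBA compactification, minimal model program, Wahl singularity, extremal P-resolution}

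\begin{abstract}
Urz\'ua and Vilches conjectured that exchanging the two extremal P-resolutions of a cyclic quotient singularity on a KSBA surface keeps its smoothings in the same moduli space. Let $-c$ be the self-intersection of the new exceptional curve in the minimal resolution. We prove the conjecture for $c\le 4$, for rational and nonrational surfaces alike. The bound is optimal: the conclusion fails for every $c\ge5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following the work of Lee and Park \cite{LP}, many surfaces of general type have been obtained as $\Q$-Gorenstein smoothings of surfaces with Wahl singularities. The singular surfaces lie on the boundary of the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli space \cite{KSB}. The minimal model program (MMP) for their smoothings was made explicit by Hacking, Tevelev and Urz\'ua \cite{HTU}.

Let $X_1$ be such a surface, with $K_{X_1}$ ample, and suppose that a curve $C_1\subset X_1$ is the exceptional curve of an extremal P-resolution of a cyclic quotient singularity $(Q\in Y)$. If $Q$ has a second extremal P-resolution $(C_2\subset X_2)$, it is called a \emph{wormhole singularity}. The surfaces $X_1$ and $X_2$ have the same $K^2$ and $\chi$, but $K_{X_2}$ need not be nef.

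\begin{conjecture}[{\cite[Conjecture 1.1]{UV}}]\label{conj}
Suppose that $X_1$ and $X_2$ have $\Q$-Gorenstein smoothings. Then the MMP on the smoothing of $X_2$ consists of flips and ends in a minimal model. In particular, the two smoothings define curves in the same moduli space.
\end{conjecture}

Let $-c$ be the self-intersection of $C_2$ in the minimal resolution of $X_2$. Urz\'ua and Vilches \cite[Theorems 1.2 and 1.3]{UV} treat \emph{nonrational} surfaces $Y$ that are smooth away from $Q$, in two cases. For $c=1$ they show that $K_{X_2}$ is nef. For $c=2$, when $X_2$ has a single singular point, they show that flips suffice. The remaining resolutions and all rational surfaces are left open in \cite[\S6.2]{UV}. Stern \cite{S} observed that the singularities with $\delta=2$ fall under these two cases, and Negrete \cite{N} classified wormhole singularities.

In the setting of those two theorems, we determine the values of $c$ for which the conjecture is true. Definitions are recalled in Sections \ref{s2} and \ref{s3}.

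\begin{theorem}\label{main}
Let $Y$ be a normal projective surface whose only singular point $Q$ is a cyclic quotient singularity with two distinct extremal P-resolutions $f_i\colon (C_i\subset X_i)\to(Q\in Y)$, $i=1,2$. Assume the following.
\begin{itemize}
\item The strict transform of $C_2$ in the minimal resolution of $X_2$ is a $(-c)$-curve with $c\le4$.
\item The class $K_{X_1}$ is nef and big.
\item There is a $\Q$-Gorenstein smoothing $(X_2\subset\X_2)\to(0\in\D)$.
\end{itemize}
Then the MMP on $\X_2\to\D$ consists of flips and ends in a minimal model. The general fiber is a minimal surface of general type.
\end{theorem}

\begin{theorem}\label{sharp}
For every $c\ge5$ there are $Y,X_1,X_2$ as in the first sentence of Theorem \ref{main}, with the following properties.
\begin{itemize}
\item The strict transform of $C_2$ is a $(-c)$-curve.
\item The class $K_{X_1}$ is ample, and both $X_i$ have $\Q$-Gorenstein smoothings.
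\item Every $\Q$-Gorenstein smoothing of $X_2$ has nonminimal general fiber.
\end{itemize}
\end{theorem}

Further Wahl singularities can be allowed under the usual vanishing hypothesis. This proves \cite[Conjecture 3.4]{UV} for $c\le 4$.

\begin{corollary}\label{cor}
Let $X_1$, $X_2$ be as in Conjecture \ref{conj}, possibly with other Wahl singularities, and let $c\le4$. Let $E$ be the exceptional divisor of the minimal resolution $\wt X_1\to X_1$, and assume that $H^2(\wt X_1,T_{\wt X_1}(-\log(E+\wt C_1)))=0$. Then Conjecture \ref{conj} holds for $X_1$ and $X_2$.
\end{corollary}

The arguments of \cite{UV} use the minimal model of the resolution of $X_2$, which is why they exclude rational surfaces. We instead specialize a $(-1)$-curve of the general fiber to $X_2$ and apply the Hodge index theorem to its limit. In Section \ref{s4} this settles $c\le3$, and it reduces $c=4$ to one configuration, a $(-1)$-curve meeting $C_2$ twice. That configuration gives a curve of arithmetic genus one and square zero, from which we bound the length of the Wahl chains in Section \ref{s5}. The symmetries of a wormhole singularity, studied in Section \ref{s2}, show that its chains are too long.

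The words of Section \ref{s2} are the indicator sequences of \cite[\S2]{UV}. Words with two such symmetries were studied by Degtyarev and Salepci \cite{DS}, and in the language of triangulations in \cite{N}; we prove what we need directly. Counting blow-downs against a Wahl chain is an idea from Rana and Urz\'ua \cite{RU}. A $(-1)$-curve meeting $C_2$ several times was proposed as a possible obstruction in \cite[Example 6.4]{UV}, and it is the one used for Theorem \ref{sharp}.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item We work over $\mathbb C$ and use Mumford's intersection numbers on normal surfaces.
\item A tilde denotes the minimal resolution, or a strict transform in it.
\item Inside a chain or a word, an exponent denotes repetition. Thus $[5,2^3]=[5,2,2,2]$.
\end{itemize}

\section{Wahl chains and wormhole singularities}\label{s2}

\subsection{Wahl chains}
The Wahl singularity $\frac1{m^2}(1,ma-1)$ has \emph{index} $m$. It is resolved by a chain $E_1,\dots,E_r$ with $E_j^2=-e_j$ and $[e_1,\dots,e_r]=\frac{m^2}{ma-1}$. These chains are generated from $[4]$ by the operations
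\[
[e_1,\dots,e_r]\longmapsto[2,e_1,\dots,e_r+1]\quad\text{and}\quad[e_1+1,\dots,e_r,2]
\]
\cite[\S3]{KSB}. In particular $m\ge r+1$. Put $x=a/m$ and $\mu=1/m^2$.

Let $p_j$ and $q_j$ be the numerators of $[e_{j+1},\dots,e_r]$ and $[e_1,\dots,e_{j-1}]$, with value $1$ for an empty chain. The log discrepancy of $E_j$ is
\[
A_j=(p_j+q_j)\mu\in\tfrac1m\Z,\qquad A_1=x,\quad A_r=1-x
\]
(see \cite[\S2]{U2}). Consider a curve meeting the chain once, on $E_j$. Contracting the chain adds $1-A_j$ to its canonical degree and $p_jq_j\mu$ to its square. It adds $p_j\mu$ to its intersection with a curve meeting the chain once on $E_1$.

If $E_j$ is an end, then $p_jq_j\mu=A_j-\mu$. If $1<j<r$, then $p_j,q_j\ge2$, and one of them equals $2$ only if $E_j$ is adjacent to an end with square $-2$. In this interior case
\begin{equation}\label{interior}
p_jq_j\mu\ge 2A_j-4\mu,\qquad\text{and so}\qquad p_jq_j\mu<1\ \Longrightarrow\ A_j\le\tfrac12 .
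\end{equation}
Indeed $m\ge4$, and the integer $2mA_j$ is less than $m+4/m$.

The \emph{tail} of the chain is its maximal final string of $2$'s. Let $u\ge0$ be its length. Adapting the terminology of \cite{UV}, we say that the chain is of \emph{type M} if it is $[u+4,2^u]$. Otherwise $e_1=u+2$.

\begin{lemma}\label{phi}
Let $\varphi=(1-x)^2/(x-\mu)$. Then $\varphi=u+1$ for a chain of type M, and $\varphi<u+\frac12$ for any other chain. If $e_1=5$ and $e_2\le3$, then $\varphi<3$.
\end{lemma}

\begin{proof}
For type M we have $a=1$ and $m=u+2$. In general $\varphi<(1-y)^2/y$, where $y=x-\mu=1/[e_1,\dots,e_r]$. Use $y>1/(u+2)$ for the second claim and $y\ge3/14$ for the third.
\end{proof}

\subsection{Extremal P-resolutions}
An \emph{extremal P-resolution} of $(Q\in Y)=\frac1\Delta(1,\Omega)$ is a partial resolution $f\colon X\to Y$ with only Wahl singularities, whose exceptional locus is one smooth rational curve $C$ with $K_X\cdot C>0$. We recall its description from \cite[\S4]{HTU} and \cite[\S2]{UV}.

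The preimage of $Q$ in $\wt X$ is a chain
\[
R=F_s+\dots+F_1+\wt C+E_1+\dots+E_r,\quad\text{written}\quad[f_s,\dots,f_1]-c-[e_1,\dots,e_r].
\]
It is obtained from the minimal resolution of $Q$ by blowing up nodes. The chains $E$ and $F$ resolve points $P_1$ and $P_2$, with invariants $m_i,a_i,x_i,\mu_i$ and tails of lengths $u$ and $v$. At a smooth point we put $m_i=a_i=1$. Let $h$ be the number of singular points and $\sigma=\mu_1+\mu_2$. Then
\begin{equation}\label{kg}
\kappa:=K_X\cdot C=c-x_1-x_2=\frac{\delta}{m_1m_2},\qquad
\gamma:=-C^2=\kappa+\sigma=\frac{\Delta}{m_1^2m_2^2},
\end{equation}
where $\Delta=m_1^2+m_2^2+\delta m_1m_2$. Moreover $f^*K_Y=K_X+\nu C$ with $\nu=\kappa/\gamma<1$.

Two extremal P-resolutions of $Q$ have the same $\delta$ \cite[Theorem 4.4]{HTU} and the same $c+h$ \cite[Theorem 2.5]{UV}. For a wormhole singularity $h\ge1$, so $\sigma\le5/4$ and $\gamma<c$. When $h=1$ we take $P_2$ to be the smooth point.

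\subsection{The cyclic word of a wormhole singularity}
Let $Q$ be a wormhole singularity having an extremal P-resolution with $c=4$. The other one then has $c\ge3$. So both are obtained by contracting curves in the minimal resolution of $Q$, whose chain is $R$. Put $b=c+h-2\in\{3,4\}$.

Encode a chain $[b_1,\dots,b_k]$ by the word $1^{b_1-2}\,0\,1^{b_2-2}\,0\cdots0\,1^{b_k-2}$. For a word $U$, let $U^*$ be obtained by reversing $U$ and exchanging $0$ and $1$. The Wahl chains of length $r$ are exactly the words $U\,11\,U^*$ of length $2r$.

Close up the word of $R$ to a cyclic word $\omega$ by adding the \emph{block} $1\,0^{b-2}\,1$. The length of $\omega$ is $2M$, where $M=r+s+b$. For $h=2$ and $h=1$ respectively, $\omega$ has the form
\[
U\,\underline{11}\,U^*\;0\,1^{b-2}\,0\;T\,\underline{11}\,T^*\;1\,0^{b-2}\,1,
\qquad
\underline{11}\,1^{b-2}\,0\;T\,\underline{11}\,T^*\;1\,0^{b-2}.
\]
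We call the underlined pairs \emph{anchors}. The reflection in the axis through the two anchors exchanges $0$ and $1$ everywhere except on the anchors.

Each of the two extremal P-resolutions gives such an axis. The axes are distinct, since the axis locates the curve $C$. Place the letters at the half-integers modulo $2M$, with the axes through $0$ and $j$. Put $g=\gcd(j,M)$ and $n=M/g\ge2$. A \emph{run} is a maximal string of equal letters.

\begin{lemma}\label{words}
\begin{enumerate}
\item If $g=1$, then $M$ is even, $\omega$ has period $M$, and all runs have odd length. If some run has length $1$, then all runs have length at most $3$.
\item If $g\ge2$, call the two letters adjacent to a multiple of $g$ a \emph{slot}. Each slot is $00$ or $11$. The words between consecutive slots are alternately $B$ and $B^*$, for some word $B$. The number $n$ is odd, and for $n=3$ the slots are cyclically $11,11,00,11,11,00$.
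\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two reflections generate a group acting transitively on the positions, so their conditions determine $\omega$. The translate of $\omega$ by $M$ satisfies the same conditions, so $M$ is a period. If $M$ were odd, the letters at $\pm M/2$ would be equal, although they are mirror images and lie in no anchor of the first axis. So $M$ is even and $j$ is odd.

Choose $0<p<M$ with $pj\equiv-1\pmod M$, and put $s_k=\lfloor(k+1)p/M\rfloor-\lfloor kp/M\rfloor$. Thus $s_k=1$ exactly when $kp\in[-p,-1]$ modulo $M$. The word with the letter $1+k+s_k \bmod 2$ at position $k+\frac12$ satisfies the conditions of both axes, so it is $\omega$.

In the sequence $(s_k)$, the sums of two strings of equal length differ by at most one. Two consecutive letters of $\omega$ differ exactly when the corresponding $s_k$ agree. Since $00$ and $11$ do not both occur in $(s_k)$, all runs of $\omega$ are odd. Say that $00$ is the pair which occurs, the other case being symmetric. A run of length $1$ gives a string $000$, and a run of length at least $5$ gives a string $101$. These cannot both occur.

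(2) Off the slots, both reflections exchange $0$ and $1$. Hence this part of $\omega$ has period $2g$ and is antisymmetric about every multiple of $g$. Every slot lies in the orbit of an anchor, so its two letters are equal.

If $n$ were even, applying the reflections alternately to the anchor at $0$ would show that the slots at $2j,-2j,4j,\dots,nj$ are $00,11,00,\dots,00$. But the slot at $nj$ is an anchor. If $n=3$, four slots are anchors, and each of the other two is the mirror image of an anchor.
\end{proof}

\begin{proposition}\label{long}
Let $[f_s,\dots,f_1]-4-[e_1,\dots,e_r]$ be an extremal P-resolution of a wormhole singularity, and put $t=u+v$.
\begin{enumerate}
\item If all its Wahl chains are of type M, then it is $4-[4]$.
\item If $h=2$ and $t\ge1$, then $r+s\ge3t+5$, except for
\[
[2,2,2,6,2,5]-4-[2,2,2,5,5]
\]
and its reverse.
\item If $h=2$, $t\ge1$, $F$ is of type M and $r+s\le3t+6$, then $r+s=3t+5$, $u=3$ and $E=[5,2,3,\dots]$.
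\item If $h=1$, $E$ is not of type M, $u\ge2$ and $r\le3u+2$, then $E$ is
\[
[5,2,2,3,5,5,2,2,2]\quad\text{or}\quad[5,3,2,2,3,5,5,3,2,2,2].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The exceptional curve of the other resolution is an interior $(-b)$-curve of $R$, or an end $(-b-1)$-curve of $R$, and it is different from $\wt C$. This gives (1).

Suppose that $g\ge4$. The zeros of the block lie in no slot, because the two letters flanking a slot are different. Let $\ell$ and $\ell'$ be the numbers of letters between these zeros and the nearest slot, on the side of the end of $E$ and on the other side. Then $g=b+\ell+\ell'$. On the first side, the word reads $1\,0^u\,1$ as we move away from these zeros. Hence:
\begin{equation}\label{ell}
\begin{aligned}
&\text{if the slot is }11, &&\text{then }\ell\ge u+1\text{ or }(u,\ell)=(0,0);\\
&\text{if the slot is }00, &&\text{then }\ell\ge u+2\text{, or }\ell=u-1\ge2\text{, or }(u,\ell)=(3,1).
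\end{aligned}
\end{equation}
To see the second line, note that a slot inside $0^u$ must be at one end of that run, with $u\ge3$. If it is at the inner end, the antisymmetry of the next two letters forces $u=3$. For $h=2$ the same holds for $(v,\ell')$.

\smallskip
\emph{Proof of} (2) \emph{and} (3). Here $b=4$. The block contains a run of length $2$, so $g\ne1$. Since $t\ge1$, there is a run of length $1$, so $g\ne2$. The two zeros of the block are then in no slot, so $g\ge4$.

Let $n\ge5$. By \eqref{ell} we have $g\ge t$, so $M\ge3t+12$ if $g\ge6$. If $g\le5$, then $\ell+\ell'\le1$, so $t\le3$ and $M\ge20$. In both cases $r+s\ge3t+7$.

Let $n=3$. One of the two slots is $11$, so \eqref{ell} gives $g\ge t+3$, unless the two pairs are $(0,0)$ and $(3,1)$. In that case $g=5$, and up to reversal
\[
\omega=11\,001\,00\,011\,11\,001\,11\,011\,00\,001\,11\,011 ,
\]
which is the exception in (2). This proves (2).

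If $F$ is of type M, its anchor comes directly after $0^v$. Distinct slots are at distance at least $4$, so $\ell'=v+1$. The hypothesis of (3) means that $g\le t+3$, which forces $(u,\ell)=(3,1)$ and $g=t+3$. So the word between the two slots is $B=1001\,0^v$, and it is preceded by $11\,B^*\,00$. Since $r=2v+13$, the word of $E$ ends in $1\,0110\,00$ and therefore begins with $11\,1001\,0$. This proves (3).

\smallskip
\emph{Proof of} (4). Here $b=3$, $M\le3u+5$, and $\omega$ contains $1\,0^u\,1\,0\,111\,0\,1^u\,0$.

If $g\ge2$, the two runs of length one that follow $0^u$ lie in no slot, so $g=3+\ell\ge4$. By \eqref{ell}, the inequality $M\le3u+5$ forces $(u,\ell)=(3,1)$ and $n=3$. Then $\omega=(00\,10\,11\,10\,11\,10)^2$, which gives the first chain.

If $g=1$, then $u=3$, and $M\le14$ is an even period of $\omega$. The displayed string has length $14$ and contains $000$ only once, so $M=12$ or $14$. These two values give the two chains.
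\end{proof}

\section{General set-up}\label{s3}

\subsection{W-surfaces}
A \emph{W-surface} is a projective surface $W$ with only Wahl singularities, together with a $\Q$-Gorenstein smoothing over $\D$. We use the following facts from \cite[\S5]{HTU} and \cite[\S2]{U1}, summarized in \cite[\S3.1]{UV}.

Let $G\subset W$ be a curve with $K_W\cdot G<0$ and $G^2<0$. Then $\wt G$ is a $(-1)$-curve, and one of three cases occurs:
\begin{itemize}
\item $G$ lies in the smooth locus;
\item $\wt G$ meets exactly one Wahl chain, once (type mk1A);
\item $\wt G$ meets exactly two Wahl chains, once each and at an end of each (type mk2A).
\end{itemize}
Such a curve defines either a flip, which does not change the general fiber, or a divisorial contraction, which contracts a $(-1)$-curve in it. The result is again a W-surface. If the general fiber is of general type, finitely many of these operations make the canonical class nef.

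We need one flip explicitly \cite[Proposition 2.15]{U2}. Suppose that $G$ is of type mk1A and meets the last curve of $[e_1,\dots,e_r]$, and let $e_i$ be the last entry greater than $2$. Then $G$ defines a flip, whose central fiber $W^+$ contains the extremal P-resolution $e_1-[e_2,\dots,e_i-1]$. For $i=1$ this means a $(1-e_1)$-curve in the smooth locus. Thus $\wt W^+$ is obtained from $\wt W$ by contracting $\wt G,E_r,\dots,E_{i+1}$, and the flipped curve is $E_1$.

\begin{lemma}\label{limit}
Suppose that the MMP for a W-surface includes a divisorial contraction. Let $W$ be this surface, or one obtained from it by a flip. Then $W$ carries an effective Weil divisor $\Lambda$, with connected support, such that $\Lambda^2=K_W\cdot\Lambda=-1$. At a Wahl point of index $m$, the divisor $m\Lambda$ is Cartier.
\end{lemma}

\begin{proof}
Flips do not change the family over the punctured disk. So the exceptional divisor of the first divisorial contraction has a strict transform in the smoothing of $W$, and this meets the general fiber in a $(-1)$-curve. Near a Wahl point the total space is the quotient of $\xi\eta=\zeta^m+\tau^k$ by $\Z/m$, and its local class group is $\Z/m$. Let $\Lambda$ be the restriction of the strict transform to $W$.
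\end{proof}

\begin{lemma}\label{hodge}
Let $W$ be a W-surface with $K^2>0$, and let $D$ be a $\Q$-divisor. If $\Lambda^2=K\cdot\Lambda=-1$ and $d=\Lambda\cdot D$, then
\begin{equation}\label{H1}
d^2+2d\,(K\cdot D)\le(K\cdot D)^2-2D^2 .
\end{equation}
If $G$ is a curve with $K\cdot G<0$ and $G^2<0$, put $\theta=(K\cdot G)^2/|G^2|$ and $\rho=D\cdot G/|K\cdot G|$. Then
\begin{equation}\label{H2}
\theta\,\bigl(\rho^2+2\rho\,(K\cdot D)+D^2\bigr)\le(K\cdot D)^2-D^2 .
\end{equation}
\end{lemma}

\begin{proof}
Project $K$ and $D$ orthogonally to $G^\perp$. The projections have squares $K^2+\theta$ and $D^2+\rho^2\theta$, and their product is $K\cdot D-\rho\theta$. Since $K^2$ is a positive integer, the Hodge index theorem gives
\[
(K\cdot D-\rho\theta)^2\ge(1+\theta)(D^2+\rho^2\theta),
\]
which is \eqref{H2}. The same computation with $\Lambda$ in place of $G$ has $\theta=1$ and $\rho=d$, and gives \eqref{H1}.
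\end{proof}

\subsection{Wormholes}
Until the end of Section \ref{s5} we assume the hypotheses of Theorem \ref{main}. Write $X=X_2$, $C=C_2$, $f=f_2$ and $K=K_X$, and use the notation of \eqref{kg}.

The divisor $K_Y$ is nef, being the pushforward of $K_{X_1}$. We have $K^2=K_Y^2-\delta^2/\Delta=K_{X_1}^2>0$ and $K\cdot f^*K_Y=K_Y^2>0$. Hence $K$ is big.

In particular $h^2(X,lK)=0$ for large and divisible $l$. By semicontinuity and Riemann--Roch, the general fiber has a nonzero plurigenus. As it has $K^2>0$, it is of general type. It follows that the canonical class of any flip of $X$ is also big. On all these surfaces, $K$-negative curves have negative square.

The pullback of $K_Y$ to $\wt X$ is nef, and it has the form
\begin{equation}\label{nef}
K_{\wt X}+\sum d_iR_i,\qquad d_i<1,
\end{equation}
where the $R_i$ are the components of $R$. So every $(-1)$-curve not in $R$ has intersection at least $2$ with $R$.

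It remains to exclude divisorial contractions. \emph{We assume from now on that one occurs}, and we let $\Lambda$ be as in Lemma \ref{limit}.

\begin{remark}
In the two cases considered in \cite{UV} we have $\kappa<1$, and there is a short argument that does not even need $K^2>0$. Put $d=\Lambda\cdot C$. Nefness of $K_Y$ gives $\kappa d\ge\gamma>\kappa$. The Hodge index theorem with $(K-\Lambda)^2\ge1$ gives $2\kappa d\le\kappa^2+\gamma$. So $1<d\le\kappa$, a contradiction.
\end{remark}

\section{Reduction to a curve in the smooth locus}\label{s4}

A \emph{bridge} between two components of $R$ is a $(-1)$-curve $\wt\Gamma\not\subset R$ that has intersection $1$ with each of them and is disjoint from the other components. We first exclude two kinds of bridges.

\begin{proposition}\label{bridge1}
There is no bridge between the two ends of $R$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset X$ be the image of such a bridge. Put $D=C+\Gamma$ and $L=K+D$. The divisor $K_{\wt X}+R+\wt\Gamma$ has degree zero on $\wt\Gamma$ and on every component of $R$. So it is the pullback of $L$, and $L$ is Cartier with $L\cdot C=L\cdot\Gamma=0$. We compute
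\[
n:=K\cdot D=-D^2=c+h-3\in\{0,1,2,3\}.
\]
Since $L=f^*K_Y+(1-\nu)C+\Gamma$, the divisor $L$ is nef. It is positive on every curve that meets $D$ and is not contained in $D$.

The number $d=\Lambda\cdot D=L\cdot\Lambda+1$ is a positive integer, and $d^2+2nd\le n^2+2n$ by \eqref{H1}. As $n\le3$, this forces $d=1$ and $L\cdot\Lambda=0$. Since $\Lambda$ is connected and meets $D$, it is supported on $D$.

Write $\Lambda=aD+k\Gamma$ with $a\ge0$. From $K\cdot\Lambda<0$ we get $k\ne0$ and $K\cdot\Gamma<0$, that is, $\kappa>n$. Near $P_i$ we have $D\sim-K$, and $\Gamma$ generates the local class group $\Z/m_i^2$. Hence $m_i\mid k$ by Lemma \ref{limit}, and $k^2\ge p:=m_1m_2$. Comparing the Gram determinants of $(D,\Lambda)$ and $(D,C)$ gives
\begin{equation}\label{gram}
n-1=k^2(n\gamma-\kappa^2)=k^2(n\Delta-\delta^2)/p^2 .
\end{equation}

We now use $X_1$. Let $m_1',m_2'$ be its indices, let $p'=m_1'm_2'$, and let $\Gamma_1\subset X_1$ be the strict transform of $\Gamma$. We have $L=f^*(K_Y+f(\Gamma))$. The curve $C_1$ is a component of $R$ or is obtained by blowing up nodes of $R$. Therefore
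\[
f_1^*(K_Y+f(\Gamma))=K_{X_1}+\Gamma_1+\beta C_1\quad\text{with }\beta\ge1.
\]
Intersect this with $K_{X_1}$, and intersect $L$ with $K$. Both results equal $K_Y\cdot(K_Y+f(\Gamma))$, so $K_{X_1}\cdot\Gamma_1+\beta K_{X_1}\cdot C_1=n$. Since $K_{X_1}$ is nef, we obtain $\delta\le np'$. Thus
\[
n\Delta-\delta^2=n(m_1'^2+m_2'^2)+\delta(np'-\delta)\ge2np'\ge2\delta>2np .
\]
Now \eqref{gram} gives $n-1>2n$, which is absurd.
\end{proof}

\begin{proposition}\label{bridge2}
There is no bridge between $\wt C$ and an end of $R$.
\end{proposition}

\begin{proof}
By Proposition \ref{bridge1} we may assume that $h=2$ and that $\wt\Gamma$ is a bridge between $\wt C$ and $E_r$. Put $L=K+C+\Gamma$. Then $L\cdot\Gamma=0$ and $L\cdot C=1-\mu_2$. As before, $L$ is nef and is positive on all other curves that meet $C+\Gamma$.

Flip $\Gamma$ as described in Section \ref{s3}. We obtain a W-surface $X^+$, with canonical class $K^+$ and flipped curve $C^+$. Put $D=C+C^+$ and $L^+=K^++D$ on $X^+$. The pullback of $L$ to $\wt X$ is
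\[
K_{\wt X}+\wt\Gamma+\wt C+\sum E_j+\sum(1-q_j\mu_2)F_j ,
\]
where $q_j$ refers to the chain $F$. It is trivial on $\wt\Gamma$ and on all $E_j$ and $F_j$, so it is also the pullback of $L^+$. Thus $L^+$ is nef, and it is positive on every curve other than $C^+$ that meets $D$. Moreover
\[
K^+\cdot D=K\cdot(C+\Gamma)=c-1-x_2\in(-1,3),\qquad D^2=1-\mu_2-K^+\cdot D .
\]

Take $\Lambda$ on $X^+$. If $\Lambda\cdot D\ge2$, then \eqref{H1} gives $z^2-2z\ge\frac{11}2$ for $z=K^+\cdot D$, which is false. So $(2K^++D)\cdot\Lambda<0$, and some curve $G$ satisfies
\[
0\le L^+\cdot G<-K^+\cdot G\le1 .
\]
In particular $G\ne C^+$ and $G$ meets $D$. Also $G\ne C$, because $-K^+\cdot C\le x_2<1-\mu_2$. Hence $0<L^+\cdot G<1$. This number is not an integer, so $G$ passes through $P_2$.

Say that $\wt G$ meets $F_j$. Then $L^+\cdot G=1-q_j\mu_2$, while $-K^+\cdot G\le A_j$. So $A_j+q_j\mu_2>1$. By \eqref{interior} this is impossible for $1<j<s$. It is also impossible for $j=1<s$, since $x_2+\mu_2<1$. Thus $j=s$ and $L^+\cdot G=x_2+\mu_2$.

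Suppose that $G$ passes through a second singular point, of index $m'$, and that it meets a curve of log discrepancy $y\ge1/m'$ there. Then $-K^+\cdot G=y-x_2$. Using $G^2<0$, we get
\[
x_2+\mu_2<y-x_2<\mu_2+1/m'^2 .
\]
So $a_2m'^2\le m_2-1$, which implies $x_2+\mu_2<1/m'^2$. Then $y<2/m'^2\le1/m'$, a contradiction.

Therefore $G$ is of type mk1A, with $K^+\cdot G=x_2-1$, $G^2=-x_2-\mu_2$ and $G\cdot D=1+\mu_2$. Put $D'=D+G$. The divisor $K^++D'=L^++G$ has degree zero on $G$, so it is nef, and $\Lambda\cdot D'\ge1$. We have $K^+\cdot D'=c-2$ and $D'^2=4-c$. Now \eqref{H1} gives $c^2-4c-1\ge0$, contrary to $1\le c\le4$.
\end{proof}

\begin{proposition}\label{reduction}
We have $c=4$, and there is a $(-1)$-curve $\Gamma$ in the smooth locus of $X$ with $\Gamma\cdot C=2$.
\end{proposition}

\begin{proof}
Among the $K$-negative components of $\Lambda$, choose $G$ with $\rho=C\cdot G/|K\cdot G|$ minimal. Let $\theta$ be as in Lemma \ref{hodge}. Since $K+\nu C$ is nef, $\rho\ge\gamma/\kappa>1$. Then $\rho K+C$ is nonnegative on every component of $\Lambda$, including $C$. So $\Lambda\cdot C\ge\rho$, and \eqref{H1} gives
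\begin{equation}\label{rho}
\rho^2+2\kappa\rho\le\kappa^2+2\gamma .
\end{equation}

Suppose for the moment that $\rho\ge2$. Since $\gamma\le\kappa+\frac54$, inequality \eqref{rho} forces $\kappa>2$. The function $z\mapsto\rho^2+2z\rho-z^2-2\gamma$ is concave and is positive at $z=2$. Hence \eqref{rho} stays true when $\kappa$ and $\gamma$ are replaced by any upper bounds. The bounds $(3,3)$ would give $\rho<2$, and the bounds $(4,4)$ give $\rho<\frac73$. Also \eqref{H2} gives $\theta<(\kappa^2+4)/(4\kappa)$. In summary,
\begin{equation}\label{summary}
\rho\ge2\quad\Longrightarrow\quad c=4,\quad\rho<\tfrac73,\quad\theta<\tfrac54 .
\end{equation}
In particular $\rho<\frac73$ in every case. If $G$ lies in the smooth locus, then $\rho=G\cdot C$ is an integer greater than $1$, and we are done. We exclude the other two types.

\medskip\noindent\textbf{mk1A:}
Say that $\wt G$ meets $E_j$, and write $A=A_j$, $m=m_1$, $\mu=\mu_1$. By \eqref{nef}, $k=\wt G\cdot\wt C\ge1$, and by Proposition \ref{bridge2}, $(j,k)\ne(r,1)$. We have $\rho=(k+p_j\mu)/A$. This exceeds $2$ if $k\ge2$. It also does if $j=1<r$, since $A<1-\mu$, and if $1<j<r$, by \eqref{interior}. So \eqref{summary} applies.

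Let $E_j$ be an end. Then $|G^2|=1-A+\mu$ and $\mu\le(1-A)^2$, so $\theta<\frac54$ gives $A<\frac7{10}$. If $k\ge2$, then $\rho>\frac{20}7$. If $k=1$ and $j=1<r$, then $\rho=1+(1-\mu)/A$. This is at least $\frac73$ for $m=3$, where $A\le\frac23$, and also for $m\ge4$. Each case contradicts \eqref{summary}.

Let $1<j<r$. Then $A\le\frac12$ and $k=1$. If $p_j,q_j\ge3$, then $m\ge5$ and $1>p_jq_j\mu\ge3A-9\mu$. Together with $A>\frac37(1+3\mu)$, this gives $\mu>\frac1{18}$, a contradiction.

So $E_j$ is adjacent to an end of square $-2$, whose log discrepancy is $(1+A)/2\in(\frac12,\frac34]$. Hence $x_1\ge\frac14$, $\kappa\le\frac{15}4$ and $\gamma\le\frac{61}{16}$. Now \eqref{rho} gives $\rho<\frac94$, so $A>\frac49(1+2\mu)$. As $A\le\frac12$ and $mA\in\Z$, this forces $m\ge6$. On the other hand, $\theta<\frac54$ and \eqref{interior} give
\[
\tfrac{16}{81}(1+4\mu)<A^2<\tfrac54(1-2A+4\mu)<\tfrac5{36}(1+20\mu),
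\]
so $m^2<34$. This is a contradiction.

\medskip\noindent\textbf{mk2A:}
Let $y_1,y_2$ be the log discrepancies of the two ends met by $\wt G$. Then
\[
\epsilon:=-K\cdot G=y_1+y_2-1,\qquad |G^2|=\sigma-\epsilon>0 .
\]
If $m_1=m_2$, then $\epsilon\ge1/m_1\ge\sigma$. So we may assume that $m_1<m_2$, and then $\sigma\le\frac{13}{36}$. As $C\cdot G<\frac73\sigma<1$, the curves $\wt G$ and $\wt C$ are disjoint. The point $P_i$ contributes $\mu_i$ to $C\cdot G$ if $\wt G$ meets the end of $R$ lying over it. Otherwise it contributes $y_i-\mu_i\ge\mu_i$.

If $\wt G$ does not meet $F_s$, then
\[
C\cdot G\ge y_2-\mu_2+\mu_1\ge\epsilon+1/m_1+\mu_1-\mu_2\ge\epsilon+\tfrac43\sigma>\tfrac73\epsilon ,
\]
which is impossible. The third inequality amounts to $(3m_1-1)\mu_1\ge7\mu_2$.

So $\wt G$ meets $F_s$. By Proposition \ref{bridge1}, it meets $E_1$ and $m_1\ge3$. Thus $\epsilon=x_1-x_2$ and $C\cdot G=(m_1a_1-1)\mu_1+\mu_2$. From $C\cdot G<\frac73\sigma$ we get $(3m_1a_1-10)\mu_1<4\mu_2$, so $m_1a_1\le4$. If $m_1=4$, then $m_2=5$, $\epsilon=\frac1{20}$ and $\rho>3$. Hence
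\[
E=[5,2],\qquad\epsilon=\tfrac13-x_2,\qquad\rho=(\tfrac29+\mu_2)/\epsilon .
\]

The inequality $\rho<\frac73$ gives $x_2<\frac14$, and $\epsilon<\sigma$ gives $9a_2>2m_2-9/m_2$. So either $x_2=\frac15$ and $\rho=\frac{59}{30}$, or $x_2\ge\frac29$ and $\rho>2$. In the first case $\kappa=c-\frac8{15}$ and $\gamma=c-\frac{86}{225}$, and \eqref{rho} fails for $c\le3$. Thus $c=4$ in both cases.

Since $x_2<\frac14$, the tail of $F$ has length $v\ge3$, so $t\ge4$. Proposition \ref{long}(2) gives $s\ge15$, so $m_2\ge16$. We are therefore in the second case, with $\kappa<3.45$ and $\gamma<3.6$. Now \eqref{rho} gives $\rho<\frac{17}8$, that is, $\epsilon>\frac8{17}(\frac29+\mu_2)$. It follows that
\[
\epsilon^2>0.0109,\qquad|G^2|<\tfrac1{153}+\tfrac9{17\cdot256}<0.0087 .
\]
So $\theta>\frac54$, contrary to \eqref{summary}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Let $\Gamma$ be as in Proposition \ref{reduction}, and put $k=K^2+1\ge2$. Apply the Hodge index theorem to $K-\Gamma$ and $C+2\Gamma$, and then the Cauchy--Schwarz inequality. With sums taken over the singular points, we get
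\begin{equation}\label{kbound}
k\le\frac{(\kappa-2)^2}{4-\gamma}=\frac{\bigl(\sum(1-x_i)\bigr)^2}{\sum(x_i-\mu_i)}\le\sum\varphi_i ,
\end{equation}
where $\varphi_i$ is as in Lemma \ref{phi}. The first inequality excludes $4-[4]$. It also excludes the exception in Proposition \ref{long}(2), for which $\kappa-2<1$ and $4-\gamma>0.99$. By Proposition \ref{long}(1), we may assume that $E$ is not of type M.

Let $Z$ be obtained from $\wt X$ by contracting $\Gamma$, and let $\Phi$ be the image of $\wt C$. Then $\Phi$ is an irreducible rational curve, and
\[
\Phi^2=K_Z\cdot\Phi=0,\qquad K_Z^2=k-(r+s).
\]
Put
\[
H=E_1+F_1,\qquad V_E=E_2+\dots+E_r,\qquad V_F=F_2+\dots+F_s,\qquad V=V_E+V_F ,
\]
omitting curves that do not exist. Each component of $H$ has degree one on $\Phi$, and $V$ is disjoint from $\Phi$.

We contract $(-1)$-curves disjoint from $\Phi$ until none is left, and call each contraction a \emph{step}. Pushforwards keep their names. At every stage, the Hodge index theorem says that a divisor $D$ with $D\cdot\Phi=0$ has $D^2\le0$. If equality holds, then $D$ is numerically a multiple of $\Phi$, and so $K\cdot D=0$. In particular, a curve disjoint from $\Phi$ has canonical degree at least $-1$, with equality only for a $(-1)$-curve.

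\begin{lemma}
The final surface $S$ has $K_S\equiv\lambda\Phi$ with $\lambda\ge-1$.
\end{lemma}

\begin{proof}
Every $K_S$-negative extremal curve meets $\Phi$, so $K_S+3\Phi$ is nef by the cone theorem. Hence $K_S^2\ge0$, and $K_S\equiv\lambda\Phi$. If $\lambda<0$ and $S$ contains a $(-1)$-curve, then $\lambda\ge-1$. If $\lambda<0$ and it contains none, then $S$ is geometrically ruled over an elliptic curve. The rational curve $\Phi$ would be a fiber, contrary to $K_S\cdot\Phi=0$.
\end{proof}

So the number of steps is $r+s-k$. Call a step \emph{free} if the contracted curve is disjoint from $H$. We first make free steps for as long as possible, and let $N_0$ be their number. No later step is free. Indeed, a curve that becomes a $(-1)$-curve later passes through the image of a curve that met $H$.

A step contracting $G$ lowers $K\cdot H$ by $G\cdot H$. Hence the number $N_1$ of nonfree steps satisfies
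\begin{equation}\label{count}
r+s=k+N_0+N_1,\qquad N_1\le\sum G\cdot H=K_Z\cdot H-h\lambda\le K_Z\cdot H+h .
\end{equation}

We now bound $N_0$. The \emph{degree} of a step contracting $G$ is $G\cdot V$, and the step is \emph{double} if its degree is $2$. It \emph{hits} a curve $A\ne G$ if $G\cdot A>0$.

Let $V'$ be a sum of components of $V$. A step with $G\cdot V'=d$ raises $V'\cdot(V'+K)$ by $d(d-1)$. On $Z$ this number is $-2$ times the number of connected components of $V'$, and on $S$ it equals $V'^2\le0$. This has two consequences.
\begin{enumerate}
\item[(A)] All degrees are at most $2$. The number of double steps is at most the number of connected components of $V$ on $Z$.
\item[(B)] If $V'$ is connected on $Z$, at most one step has $G\cdot V'=2$. If one does, then $V'$ is numerically a multiple of $\Phi$ on $S$.
\end{enumerate}

\begin{lemma}\label{free}
A free step that is not double has degree one and contracts a component of $V$. Call such a step \emph{simple}. The simple steps in $V_E$, if there are any, contract curves $E_r,E_{r-1},\dots,E_i$ of the tail, in this order. Moreover:
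\begin{enumerate}
\item $E_r$ is hit only once, by a double step $G_E$;
\item for $i\le j<r$, the curve $E_j$ is hit only by the contraction of $E_{j+1}$;
\item apart from $E_{j-1}$, the contraction of $E_j$ hits only components of $V$ that were hit by $G_E$.
\end{enumerate}
The same holds for $V_F$.
\end{lemma}

\begin{proof}
We use induction on the steps. The pushforward of \eqref{nef} is nef, so a free step contracting a curve outside $V$ is double. Consider a free step contracting a component of $V$, say $E_j$. Then $j>2$, because $E_2$ meets $H$.

The curve $E_j$ has been hit exactly $e_j-1$ times, each time with intersection one. A hit of degree $d$ raises $E_j\cdot V$ by $d$, and all earlier degrees are $1$ or $2$. So the degree of the step is
\begin{equation}\label{degree}
\#\{\text{double steps that hit }E_j\}+\begin{cases}1&\text{if }j<r,\\0&\text{if }j=r.\end{cases}
\end{equation}
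Suppose that this is at most $1$.

If $j<r$, no double step has hit $E_j$. By induction, its only possible hit is the simple contraction of $E_{j+1}$. So $e_j=2$ and the degree is $1$. The curve $E_j$ meets only $E_{j-1}$ and the other curves hit by that contraction, which gives (3).

Let $j=r$, and suppose that a simple step has hit $E_r$. That step lies in $V_F$. By induction the double step $G_F$ hit both $E_r$ and $F_s$, and it is the only double step to hit either. Neither curve had been hit before $G_F$, so no component of $V$ met both. Thus $G_F$ contracts a curve outside $V$, which meets $V$ in exactly two smooth points. All earlier steps have their images at singular points of $V$. So this curve was already a $(-1)$-curve on $Z$, and it is a bridge between the ends of $R$. This contradicts Proposition \ref{bridge1}.

Therefore $E_r$ has been hit exactly once, by a double step. So $e_r=2$, the degree is $1$, and (3) holds.
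\end{proof}

We record one more consequence.
\begin{enumerate}
\item[(C)] Suppose that $E_r$ and $E_{r-1}$ are both contracted by simple steps. Then $G_E$ contracts a curve outside $V$. It hits $E_r$ and exactly one other component $B$ of $V$, and every simple step in $V_E$ hits $B$ as well.
\end{enumerate}
Indeed, before it is hit, $E_r$ meets no component of $V$ except $E_{r-1}$. After $G_E$, the curve $B$ passes through each successive image point. It is not contracted in the meantime, by parts (1) and (2) of Lemma \ref{free}.

We can now finish the proof. There are three cases. We write $t=u+v$.

\medskip\noindent\textbf{Two singular points, neither of type M.}
By \eqref{kbound} and Lemma \ref{phi}, $2\le k\le t$. By (A) and Lemma \ref{free}, $N_0\le t+2$. Since $K_Z\cdot H=t$, we have $N_1\le t+2$. So $r+s\le3t+4$, contrary to Proposition \ref{long}(2).

\medskip\noindent\textbf{Two singular points, $F$ of type M.}
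Now $2\le k\le t+1$. Also $K_Z\cdot H=t+2$, so $N_1\le t+4$. If $v=0$, then $V=V_E$ and there is at most one double step. If $v\ge1$, the tail curve $F_2$ meets $H$ and is not contracted by a free step. In both cases $N_0\le t+1$.

Thus $r+s\le3t+6$. By Proposition \ref{long}(3), we have $r+s=3t+5$, $u=3$ and $E=[5,2,3,\dots]$. The last claim of Lemma \ref{phi} now gives $k\le t$. So all of these bounds are equalities. In particular, simple steps contract the three tail curves of $E$, and every nonfree step has $G\cdot H=1$.

The curve $B$ of (C) is hit four times, so $K_Z\cdot B\ge3$. Hence $B\subset V_E$ and $B\ne E_2,E_3$. By (B), $V_E$ is numerically a multiple of $\Phi$ on $S$. On $Z$ we have $E_2\cdot V_E=-1$, so some step hits $E_2$. It then becomes a $(-1)$-curve, and it is contracted in a nonfree step with $E_2\cdot H=1$.

The only step $G'$ that hits $E_2$ is therefore free. By Lemma \ref{free} it is double, and it differs from $G_E$. If it contracted a component of $V$, that component would be $E_3$. By \eqref{degree} and (A), the curve $E_3$ would then have been hit by $G_E$, which is false.

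So $G'$ contracts a curve outside $V$, which meets $E_2$ and one other component $A$. By (B), $A\not\subset V_E$. Hence $A\subset V_F$, and $A$ is a $(-2)$-curve on $Z$. After the step, $E_2$ and $A$ are two $(-1)$-curves that meet. Their sum is orthogonal to $\Phi$, has nonnegative square, and has canonical degree $-2$. This is impossible.

\medskip\noindent\textbf{One singular point.}
Here $2\le k\le u$, $N_0\le u+1$ and $N_1\le u+1$. So $r\le3u+2$, and $E$ is one of the two chains in Proposition \ref{long}(4). For both of them $u=3$, and Lemma \ref{phi} gives $k=2$. Hence $r\le10$, and
\[
E=[5,2,2,3,5,5,2,2,2],\qquad N_0+N_1=7 .
\]

Since $N_1\le4$, we have $N_0\ge3$, so simple steps contract $E_9$ and $E_8$. Then $E_7$ becomes a $(-1)$-curve disjoint from $H$. Thus $N_0=4$ and $N_1=3$. The curve $B$ of (C) is hit four times, so it is $E_5$ or $E_6$.

Let $V'=E_5+\dots+E_9$. It acquires arithmetic genus one, so its image in $S$ is nonzero. By (B), this image is numerically a multiple of $\Phi$. Its pullback $\Theta$ to $Z$ is effective, and the support of $\Theta$ consists of $V'$ and some contracted curves.

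As $\Theta\cdot E_4=0$ and $E_4$ meets $E_5$, the curve $E_4$ lies in $\Theta$. The same then follows for $E_3$ and $E_2$. So the three nonfree steps contract exactly $E_2,E_3,E_4$. But no free step hits these curves, so none of them is a $(-1)$-curve when the free steps end. This contradiction completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Under the vanishing hypothesis, \cite[Lemma 3.6]{UV} reduces the conjecture to the surfaces obtained by smoothing all singular points off $C_1$ and $C_2$. These surfaces are still smoothable, and ampleness is preserved. So Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s6}

We construct the surfaces as double covers of toric surfaces, and we smooth them equivariantly.

\subsection{The singularities}
For odd $c\ge5$, we take the wormhole singularity with resolutions
\[
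X_2:\ c-[2^{c-4},c],\qquad X_1:\ [c,2^{c-4}]-c .
\]
For even $c\ge6$, we take
\begin{align*}
X_2:&\ [2,5]-c-[5,3,2^{c-3},3,2,2,3,c,5,3,2^{c-3},3,5,c,3,2,2,2],\\
X_1:&\ [2,5,c,5,3,2^{c-3},3,2,2,3]-c-[5,3,2^{c-3},3,5,c,3,2,2,2].
\end{align*}
Put $B_0=0\,1\,0^{c-2}\,1\,0$. The last four chains, in the order displayed, are the Wahl words $U\,11\,U^*$ with
\[
U=0,\qquad 111\,B_0\,00\,B_0^*,\qquad 011\,B_0^*,\qquad 111\,B_0 .
\]

Write $[b_1,\dots,b_k]$ for the whole chain, and let $p$ and $q$ be the positions of $C_2$ and $C_1$. Both families have the following three properties.
\begin{enumerate}
\item We have $C_2^2<-4$ on $X_2$. This follows from \eqref{kg}.
\item All the Wahl singularities have odd index. For odd $c$ the index is $c-2$. For even $c$, each $U$ reduces to a single letter when pairs $00$ and $11$ are deleted, and such deletions preserve the parity of the index.
\item There are $\eta_0,\dots,\eta_{k+1}\in\Z/2$ with $\eta_{i-1}+\eta_{i+1}=b_i\eta_i$ and $\eta_0=\eta_p=\eta_q=\eta_{k+1}=1$. To check this, run the recursion from $(\eta_0,\eta_1)=(1,1)$ for odd $c$ and from $(1,0)$ for even $c$.
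\end{enumerate}

\subsection{The surfaces}
Let $T_0$ be the smooth toric surface with boundary $D_0,\dots,D_{k+1}$, whose compact curves satisfy $D_i^2=-b_i$ for $i\ne p$ and $D_p^2=4-c$. By (1), this chain is negative definite. By (3), the torus contains an involution $\iota$ that fixes $D_i$ pointwise exactly when $\eta_i=0$.

Complete $T_0/\iota$ to a projective toric surface $T$ without adding singular points. Let $\bar R=\bar D_1+\dots+\bar D_k$ be the image of the compact chain. The cover $T_0\to T_0/\iota$ adjoins the square root of a character $\chi$. Modulo $2$ we have $\operatorname{div}\chi\equiv R_0+R_1$, where $R_0=\sum_{\eta_i=0}\bar D_i$ and $R_1$ is a reduced boundary divisor disjoint from $\bar R$.

Let $A$ be the pullback of an ample toric Cartier divisor under the contraction of $\bar R$. Let $J$ be a toric Cartier divisor of degree $1$ on $\bar D_p$ and of degree $0$ on the rest of $\bar R$. For $l\gg0$, the system $|R_1+2J+2lA|$ is big and base point free, and it restricts onto the complete system of degree $2$ on $\bar D_p$.

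Fix a point $z$ in the open orbit of $\bar D_p$, and let $B$ be general among the members tangent to $\bar D_p$ at $z$. The only base point of these members is $z$. The curve $B$ is smooth there, because the polygon of the system has lattice points at distance one from the edge corresponding to $\bar D_p$. So $B$ is smooth and connected, and it meets $\bar R$ only at $z$. Elsewhere it crosses the boundary transversally, away from the torus-fixed points.

Choose a rational function $\psi$ with $\operatorname{div}\psi=B-R_1-2J-2lA$. Let $Z\to T$ be the normal double cover defined by $\sqrt{\chi\psi}$, and denote its involution by $\iota$ as well. It is branched along $R_0+B$.

Near the other components of $\bar R$, and near the two torus-fixed points of $\bar D_p$, the function $\psi$ is an analytic square. There the cover agrees with $T_0\to T_0/\iota$. Hence $Z$ is smooth, and it contains the chain $D_1,\dots,D_k$, except that $D_p$ now has a node over $z$.

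Blow up this node to obtain $\wt Y$, with exceptional curve $\Gamma$. Then $\wt Y$ contains the chain $R=[b_1,\dots,b_k]$, and $\Gamma$ meets $R$ only on $\wt C_2$, twice. Artin's contractibility theorem gives projective surfaces $Y$, $X_1$ and $X_2$.

The curve $\Gamma$ is a $(-1)$-curve in the smooth locus of $X_2$. It therefore deforms to the general fiber of any smoothing of $X_2$.

\begin{lemma}
For $l\gg0$, the divisor $K_{X_1}$ is ample.
\end{lemma}

\begin{proof}
The quotient $\wt Y/\iota$ is the weighted blow-up of $T$ at $z$ determined by $\bar D_p$. It does not depend on $l$ or $B$, and neither does $X_1/\iota$. By the Hurwitz formula, $K_{X_1}$ is the pullback of $K_0+lA$, where $K_0$ is a fixed $\Q$-divisor class on $X_1/\iota$.

The only curves of $X_1$ of degree zero against $A$ are $C_1$ and $\Gamma$. We have $K_{X_1}\cdot C_1>0$. The $(-c)$-curve $\wt C_2$ has log discrepancy at most $2/c$ over $X_1$, so $K_{X_1}\cdot\Gamma\ge1-4/c>0$. Thus $K_0$ is ample relative to the contraction defined by $A$, and the lemma follows.
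\end{proof}

\begin{lemma}
Both $X_1$ and $X_2$ have $\Q$-Gorenstein smoothings.
\end{lemma}

\begin{proof}
Consider a Wahl point $\mathbb C^2/(\Z/m^2)$ of $X_i$. Since $m$ is odd and $\iota$ preserves each exceptional curve, $\iota$ lifts in suitable coordinates to $(w_1,w_2)\mapsto(\pm w_1,\pm w_2)$. By (3) it fixes neither axis pointwise, so both signs are negative. On the index one cover, it acts by $(\xi,\eta,\zeta)\mapsto(-\xi,-\eta,\zeta)$. Hence the local smoothing $\xi\eta=\zeta^m+\tau$ is equivariant.

The obstructions to extending equivariant local deformations to $X_i$ lie in the invariant part $H^2(X_i,T_{X_i})^\iota$; see \cite[\S3]{H}. By \cite[Theorem 2]{LP}, this space is a quotient of $H^2(\wt Y,T_{\wt Y}(-\log R))^\iota$. By the Leray spectral sequence, the latter is a quotient of $H^2(T,\mathcal G)$, where $\mathcal G$ is the invariant part of the direct image of $T_{\wt Y}(-\log R)$ on $T$.

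Outside a finite set, $\mathcal G$ is the sheaf of vector fields tangent to $\bar R+B$. Modifications at finitely many points do not affect $H^2$, and passing to a subsheaf of full rank can only enlarge it. So it suffices to show that $H^2(T,\mathcal K)=0$, where $\mathcal K$ is the sheaf of vector fields tangent to $B$ and to the whole toric boundary. There is an exact sequence
\[
0\to\mathcal K\to\OO_T^{\oplus2}\to N_B(-z)\to0 .
\]
We have $H^2(\OO_T)=0$. We also have $H^1(N_B(-z))=0$, because $-K_T\cdot B\ge2$. Hence $H^2(T,\mathcal K)=0$, and the smoothings exist. They are projective, since $H^2(\OO_{X_i})^\iota=0$ allows an invariant polarization to be extended.
\end{proof}

This proves Theorem \ref{sharp}. The minimal model of a smoothing of $X_2$ has $K^2>K_{X_1}^2$, so it belongs to a different moduli space.

\section{Open questions}

Theorem \ref{main} concerns the general fiber. For $c=1$ and $Y$ nonrational, \cite[Theorem 1.2]{UV} gives the stronger conclusion that no flips are needed. Our argument does not decide this for rational surfaces.

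\begin{question}
If $c=1$, $Y$ is rational and $K_{X_1}$ is ample, is $K_{X_2}$ nef?
\end{question}

The surfaces of Section \ref{s6} are smoothed equivariantly, and we do not claim that they satisfy the vanishing hypothesis of Corollary \ref{cor}. The construction also uses the parity conditions (2) and (3), so it does not apply to every singularity with $c\ge5$.

\begin{question}
Does Conjecture \ref{conj} fail over every wormhole singularity with $C_2^2<-4$?
\end{question}

By \eqref{kg}, this inequality holds whenever $c\ge6$, and also when $c=5$ and $X_2$ has only one singular point.

\end{document}
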